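\documentclass[article,a4paper,oneside,11pt]{memoir}
\counterwithout{section}{chapter}
\setsecnumdepth{subsection}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{$K_r$-Factors in Graphs with Low Independence Number:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Hajnal--Szemer\'edi theorem, minimum degree $\left(1-\frac1r\right)n$ forces a $K_r$-factor in an $n$-vertex graph whenever $r$ divides $n$. Knierim and Su proved that for $r\ge4$ and large $n$, minimum degree $\left(1-\frac2r+\mu\right)n$ is enough if the independence number is below $\gamma n$, where $\gamma>0$ depends on $r$ and $\mu$. We give a short proof of their theorem. It needs no Regularity Lemma, no fractional tilings and no absorbing templates, and its only outside tool is Chernoff's inequality. The proof also shows that one can take $\gamma=(\mu/10r)^2$.
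\end{abstract}

\section{Introduction}

A \emph{$K_r$-tiling} of a graph $G$ is a family of pairwise disjoint cliques of size $r$, which we call \emph{tiles}. It is a \emph{$K_r$-factor} if every vertex of $G$ lies in a tile. The minimum degree that forces a $K_r$-factor follows from Dirac's theorem~\cite{Dirac} for $r=2$. It was found by Corr\'adi and Hajnal~\cite{CH} for $r=3$, and by Hajnal and Szemer\'edi~\cite{HS} in general.

\begin{theorem}[Hajnal and Szemer\'edi]\label{thm:HS}
Let $r\ge2$ divide $n$. Then all $n$-vertex graphs $G$ with $\delta(G)\ge\left(1-\frac1r\right)n$ have a $K_r$-factor.
\end{theorem}

Kierstead and Kostochka~\cite{KK} gave a short proof. The bound cannot be lowered, because an independent set of size $n/r+1$ rules out a factor. In the spirit of the Ramsey--Tur\'an theory of Erd\H{o}s and S\'os~\cite{ES}, Balogh, Molla and Sharifzadeh~\cite{BMS} asked for the right bound when the independence number $\alpha(G)$ is $o(n)$, and showed that it is $(1/2+o(1))n$ for triangles. After further progress by Nenadov and Pehova~\cite{NP}, the problem was solved for all larger cliques by Knierim and Su~\cite{KS}. We reprove their theorem, with an explicit value of $\gamma$.

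\begin{theorem}\label{thm:main}
Let $r\ge4$ and $\mu>0$, and put $\gamma=(\mu/10r)^2$. There is an $n_0$ such that the following holds for all $n\ge n_0$ divisible by $r$. If $G$ is an $n$-vertex graph with $\delta(G)\ge\left(1-\frac2r+\mu\right)n$ and $\alpha(G)<\gamma n$, then $G$ has a $K_r$-factor.
\end{theorem}

The term $1-\frac2r$ is optimal by a construction from~\cite{BMS}. Start from a complete graph and replace the subgraph on $2n/r+1$ of its vertices by a triangle-free graph with independence number $o(n)$. A tile has at most two vertices in this part, so there is no factor.

The proof in~\cite{KS} passes to a reduced multigraph given by the Regularity Lemma and develops an embedding lemma for it. It finds a fractional tiling by means of the Bollob\'as--Erd\H{o}s graph~\cite{BE} and repeated blow-ups. It ends with an absorbing lemma from~\cite{NP}, which rests on the templates of Montgomery~\cite{Mon}. Chen, Han, Wang and Yang~\cite{CHWY} extended the theorem to $H$-factors, using regularity, the fractional tilings of~\cite{KS} and lattice-based absorption. In both proofs, $\gamma$ must be smaller than the reciprocal of the number of clusters in a regular partition.

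Our proof stays inside $G$ and repeats one move: drop a vertex from a clique, and add an edge from the common neighborhood of what is left. Section~\ref{sec:prelim} uses this move to find an $r$-clique across any partition of the vertices. In Section~\ref{sec:absorbers} we deduce that every $r$-set has an absorber of bounded size. In Section~\ref{sec:almost} we arrange such moves in a tree to show that a maximum tiling leaves only a \emph{bounded} number of vertices uncovered. So few vertices can be swapped into a set of size $O(\log^2n)$ chosen in advance, and we can afford a separate absorber for each $r$-subset of that set. This is done in Section~\ref{sec:finish}.

Several ideas come from earlier work. The move goes back to Erd\H{o}s and S\'os~\cite{ES}, and Knierim and Su use it to turn tiles into copies of $K_{r+1}$. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Diamond paths, and the absorbers made from them, are taken from~\cite{KS}. They are a form of the reachability of Lo and Markstr\"om~\cite{LM}, and our diamonds across a partition act like the transferrals of lattice-based absorption~\cite{Han}. The tree of moves resembles the chains of vertex shifts in~\cite{KK}. Keeping one absorber for each possible leftover in a tiny set is familiar from iterative absorption~\cite{BKLO}. We use no result from these papers.

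\section{Preliminaries}\label{sec:prelim}

From now on $r$, $\mu$, $\gamma$ and $G=(V,E)$ are as in Theorem~\ref{thm:main}. We assume that $\mu<2/r$, since otherwise no such graph exists, and that $n$ is large in terms of $r$ and $\mu$. Constants hidden by $O(\cdot)$ depend only on $r$ and $\mu$. We identify cliques with their vertex sets and write $K-u+x$ for $(K\setminus\{u\})\cup\{x\}$. For a set $P$, we let $N(P)$ be the set of vertices adjacent to \emph{all} vertices of $P$. The basic move is this:
\begin{equation}\label{eq:move}
\begin{gathered}
\text{if $K$ is a clique, $u\in K$ and $xy$ is an edge inside $N(K-u)$,}\\
\text{then $K-u+x+y$ is a clique of size $|K|+1$.}
\end{gathered}
\end{equation}

We say that $v$ \emph{misses} $w$ if $vw\notin E$. In particular, $v$ misses itself. The degree condition says that each vertex misses at most $\left(\frac2r-\mu\right)n$ vertices.

\begin{definition}
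A vertex is \emph{near} a clique $K$ if it misses at most one vertex of $K$, that is, if it lies in $N(K-u)$ for some $u\in K$. A clique $P$ is \emph{popular} if $|N(P)|\ge\mu n/2$.
\end{definition}

\begin{lemma}\label{lem:popular}
Every clique $K$ with $2\le|K|\le r$ has a vertex $u$ such that $K-u$ is popular. If $|K|<r$, then $u$ can be chosen different from any given $b\in K$.
\end{lemma}

\begin{proof}
List the vertices of $K$, and in the second case list $b$ twice. There are at most $r$ entries, and each misses at most $\left(\frac2r-\mu\right)n$ vertices. Hence at most $(1-r\mu/2)n$ vertices miss two or more entries. Each of the other vertices, of which there are at least $r\mu n/2$, lies in $N(K-u)$ for some $u$ that is listed only once. One such $u$ serves at least $\mu n/2$ of them.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $F\subseteq V$ with $|F|\le\mu n/4$, and let $A\cup B$ be a partition of $V\setminus F$ into nonempty sets. Then $G-F$ has an $r$-clique that meets both $A$ and $B$.
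\end{lemma}

\begin{proof}
Call a clique of $G-F$ \emph{crossing} if it meets both sides. As $r\ge4$, any two vertices have at least $2\mu n>|F|$ common neighbors. Applying this to a vertex of $A$ and a vertex of $B$ gives a crossing edge. Applying it to the ends of that edge gives a crossing triangle.

Now let $K$ be a crossing clique with $3\le|K|<r$. At most one vertex of $K$ is the only vertex of $K$ on its side. So Lemma~\ref{lem:popular} gives $u\in K$ such that $K-u$ is popular and still crossing. The set $N(K-u)\setminus F$ has at least $\mu n/4>\alpha(G)$ vertices and hence spans an edge. By~\eqref{eq:move} we get a crossing clique of size $|K|+1$. Repeat until the size is $r$.
\end{proof}

\section{Absorbers}\label{sec:absorbers}

\begin{definition}
An \emph{absorber} for an $r$-set $S\subseteq V$ is a set $A_S\subseteq V\setminus S$ such that $G[A_S]$ and $G[A_S\cup S]$ each have a $K_r$-factor.
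\end{definition}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:absorber}
Let $F\subseteq V$ with $|F|\le\sqrt n$. Every $r$-set $S\subseteq V$ has an absorber of size $O(1)$ that is disjoint from $F$.
\end{lemma}

As in~\cite{KS}, the absorbers are assembled from the following pieces.

\begin{definition}[$K_r$-diamond path]
A \emph{$K_r$-diamond path} from $x_0$ to $x_\ell$ is a sequence $x_0,P_1,x_1,\dots,P_\ell,x_\ell$ of pairwise disjoint vertices $x_i$ and $(r-1)$-cliques $P_i$, such that $x_{i-1},x_i\in N(P_i)$ for $1\le i\le\ell$.
\end{definition}

Without its first vertex, such a path has the factor $\{P_i+x_i\}$. Without its last vertex, it has the factor $\{P_i+x_{i-1}\}$.

\subsection{Finding $K_r$-diamond paths}

\begin{lemma}\label{lem:path}
Let $F\subseteq V$ with $|F|\le2\sqrt n$, and let $s,t\in V$ be distinct. There is a $K_r$-diamond path from $s$ to $t$ on $O(1)$ vertices which avoids $F\setminus\{s,t\}$.
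\end{lemma}

We first find single diamonds.

\begin{lemma}\label{lem:diamond}
Let $F\subseteq V$ with $|F|\le\mu n/4$.
\begin{enumerate}[(i)]
\item For every partition $A\cup B$ of $V\setminus F$ into nonempty sets, there is an $(r-1)$-clique $P$ in $G-F$ such that $N(P)$ meets both $A$ and $B$.
\item For every $w\in V$, there is a popular $(r-1)$-clique $P$ in $G-F$ with $w\in N(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an $r$-clique $Q$ from Lemma~\ref{lem:cross}, and $u\in Q$ such that $Q-u$ is popular. Choose an edge $xy$ in $N(Q-u)\setminus(F\cup Q)$, so that $Q^+=Q-u+x+y$ is an $(r+1)$-clique. Some $w\in Q$ lies on the opposite side from $x$. If $w=u$, let $P=Q-u$, and otherwise let $P=Q^+-w-x$. In both cases $w,x\in N(P)$.

(ii) We may assume that $w\notin F$. Define $Q$, $u$ and $Q^+$ as above for the partition with $A=\{w\}$, so that $w\in Q$. If $w=u$, take $P=Q-u$. Otherwise $Q^+-w$ is an $r$-clique of neighbors of $w$, and it contains a popular $(r-1)$-clique by Lemma~\ref{lem:popular}.
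\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $V'=V\setminus((F+t)-s)$. In this proof a \emph{path} is a $K_r$-diamond path in $G[V']$ that starts at $s$. For a set $D$ with $s\in D\subseteq V'$, let $X(D)$ be the set of all $x\in V'\setminus D$ such that $D+x$ contains a path to $x$. Choose $D$ to maximize
\[
|X(D)|-\frac{\mu n}{12r}\,|D|,
\]
and write $X=X(D)$. The maximum is positive, as we see by trying the set $P+s$, where $P\subseteq V'$ is given by Lemma~\ref{lem:diamond}(ii) for $w=s$. Hence $X\ne\emptyset$ and $|D|<12r/\mu$.

Let $A$ be the set of all $z\in V'\setminus D$ such that some path to $z$ has at most $2r+1$ vertices outside $D$. Then $X\subseteq A$. The choice of $D$ allows us to shorten and reroute these paths.

\begin{claim}\label{claim:reroute}
Let $z\in A$, and let $T\subseteq V'\setminus(D+z)$ with $|T|\le r$. Then some path to $z$ avoids $T$ and has only $r+1$ vertices outside $D$.
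\end{claim}

\begin{proof}
Let $W$ be the vertex set of a path to $z$ with $|W\setminus D|\le2r+1$. By Lemma~\ref{lem:diamond}(ii), there is a popular $(r-1)$-clique $P\subseteq V'\setminus(D\cup W\cup T)$ with $z\in N(P)$. Put $D'=D\cup W\cup P$. Then $|D'|\le|D|+3r$, so maximality gives $|X(D')|\le|X|+\mu n/4$. On the other hand, $X(D')$ contains every vertex of $X\cup N(P)$ that lies in $V'\setminus D'$. Therefore
\[
|N(P)\setminus X|\le\mu n/4+O(\sqrt n).
\]
Since $|N(P)|\ge\mu n/2$, there is a vertex $x\in N(P)\cap X$ outside $T+z$. Take a path to $x$ inside $D+x$, and append $P$ and $z$.
\end{proof}

Suppose that $B=V'\setminus(D\cup A)$ is nonempty. Lemma~\ref{lem:diamond}(i) gives an $(r-1)$-clique $P\subseteq V'\setminus D$ with common neighbors $a\in A$ and $b\in B$. Apply the claim to $a$ with $T=P+b$, and append $P$ and $b$. This is a path to $b$ with $2r+1$ vertices outside $D$, contradicting $b\notin A$. So $A=V'\setminus D$.

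Finally, Lemma~\ref{lem:diamond}(ii) gives a popular $(r-1)$-clique $P\subseteq V'\setminus D$ with $t\in N(P)$. As $A$ contains all but $O(\sqrt n)$ vertices, we can pick $z\in N(P)\cap A$. Apply the claim to $z$ with $T=P$, and append $P$ and $t$. The result has at most $|D|+2r+1$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Let $S=\{s_1,\dots,s_r\}$. By Lemma~\ref{lem:cross}, there is an $r$-clique $K=\{t_1,\dots,t_r\}$ outside $F\cup S$. Applying Lemma~\ref{lem:path} $r$ times, we find pairwise disjoint $K_r$-diamond paths from $s_i$ to $t_i$ that avoid $F\setminus S$ and have $O(1)$ vertices each. Let $A_S$ be their union with $S$ removed. The paths without their first vertices give a factor of $G[A_S]$. The paths without their last vertices, together with $K$, give a factor of $G[A_S\cup S]$.
\end{proof}

\section{Almost Spanning Structure}\label{sec:almost}

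In this section we cover all but a constant number of vertices. Set
\[
k=\lceil2/\mu\rceil,\qquad M=r2^{k+1},\qquad C=8M/\mu,\qquad m=2r\gamma n=\frac{\mu^2n}{50r}.
\]

\begin{lemma}\label{lem:almost}
Let $F\subseteq V$ with $|F|\le\sqrt n$. Then $G-F$ has a $K_r$-tiling that leaves at most $C$ of its vertices uncovered.
\end{lemma}

Fix such a set $F$ and any $K_r$-tiling $\mathcal T$ of $G-F$, and let $Z$ be the set of uncovered vertices of $G-F$. The \emph{cells} are the tiles of $\mathcal T$ and the singletons of $Z$. A subset of $V\setminus F$ is \emph{scattered} if it has at most one vertex in each cell.

\begin{fact}\label{fact:edge}
Given at most $M$ cells, every set of at least $m$ vertices of $G-F$ contains a scattered edge that avoids these cells.
\end{fact}

\begin{proof}
The set meets at least $m/r-M\ge\gamma n>\alpha(G)$ other cells. Pick one of its vertices from each of them. Two of the picked vertices are adjacent.
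\end{proof}

In the next two lemmas, $U$ is a union of cells with $Z\subseteq U$. Call a vertex \emph{good for $U$} if it misses at least $2|U|/r-\mu n/4$ vertices of $U$. If $|U|\le\mu n/2$, then every vertex is good for $U$.

\begin{lemma}\label{lem:near}
Every vertex that is good for $U$ is near at least $\mu n/4$ tiles outside $U$. If $Y$ is a nonempty set of such vertices, then at least $\mu n/8$ tiles $Q$ outside $U$ have a vertex $u$ with $|N(Q-u)\cap Y|\ge\mu|Y|/8$.
\end{lemma}

\begin{proof}
There are $q=(n-|F|-|U|)/r$ tiles outside $U$. In these tiles a good vertex misses at most
\[
\left(\frac2r-\mu\right)n-\frac{2|U|}r+\frac{\mu n}4=2q+\frac{2|F|}r-\frac{3\mu n}4\le2q-\frac{\mu n}2
\]
vertices. It misses at least two in each tile that it is not near, which proves the first statement.

It follows that there are at least $\mu n|Y|/4$ pairs $(v,Q)$ in which $v\in Y$ is near a tile $Q$ outside $U$. A tile with no suitable $u$ is in fewer than $r\mu|Y|/8$ pairs, so these tiles account for at most $\mu n|Y|/8$ pairs. Every other tile is in at most $|Y|$ pairs, so there are at least $\mu n/8$ other tiles.
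\end{proof}

The next lemma is the argument of Erd\H{o}s and S\'os, run on scattered cliques.

\begin{lemma}\label{lem:good}
If $|U|>\mu n/2$ and $U$ contains no scattered $r$-clique, then at least $\mu n/(4r)$ vertices of $U$ are good for $U$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices of $U$ that are not good for $U$. We may assume that $W\ne\emptyset$. Let $K$ be a largest scattered clique in $W$, so $|K|\le r-1$. For each $u\in K$ we have $|N(K-u)\cap W|<m$, since otherwise Fact~\ref{fact:edge} and~\eqref{eq:move} would give a larger one. So all but at most $rm$ vertices of $W$ miss at least two vertices of $K$. Each vertex of $K$ misses fewer than $2|U|/r$ vertices of $U$, and thus
\[
2(|W|-rm)\le(r-1)\frac{2|U|}r.
\]
Using $\mu<2/r$, we obtain $|U|-|W|\ge|U|/r-rm\ge\mu n/(2r)-\mu^2n/50\ge\mu n/(4r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $\mathcal T$ be a maximum tiling of $G-F$, and suppose that $|Z|>C$. We collect vertices that can be released from their tiles. Let $S$ be the set of covered vertices $w$ whose tile $Q$ satisfies $|N(Q-w)\cap Z|>M$. Put $U_0=Z$, and obtain $U_{i+1}$ from $U_i$ by adding every tile $Q$ that has a vertex $u$ with
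\begin{equation}\label{eq:add}
|N(Q-u)\cap(U_i\cup S)|\ge m.
\end{equation}

\begin{claim}\label{claim:clique}
For some $i<k$, the set $U_i$ contains a scattered $r$-clique.
\end{claim}

\begin{proof}
Suppose not, and let $i<k$. We first find a set $Y\subseteq U_i\cup S$ of at least $\mu n/(4r)$ vertices that are good for $U_i$. If $|U_i|>\mu n/2$, this is Lemma~\ref{lem:good}. Otherwise every vertex is good both for $U_i$ and for $Z$. As $\mu|Z|/8>M$, Lemma~\ref{lem:near} applied with $Z$ in the roles of both sets gives $|S|\ge\mu n/8$, and we take $Y=S$.

Now $\mu|Y|/8\ge m$. By Lemma~\ref{lem:near}, at least $\mu n/8$ tiles outside $U_i$ satisfy~\eqref{eq:add}, so $|U_{i+1}|\ge|U_i|+\mu n/2$. This holds for all $i<k$, which gives $|U_k|>n$, a contradiction.
\end{proof}

Give the vertices of $Z$ \emph{level} $0$ and those of $S$ level $1$. For $i\ge1$, give the vertices of $U_i\setminus(U_{i-1}\cup S)$ level $i+1$. The clique $K$ from Claim~\ref{claim:clique} consists of vertices of level at most $k$. We now make room for it.

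Add $K$ to $\mathcal T$ and \emph{mark} its vertices. While some marked vertex $w$ lies in an original tile $Q$ that has not yet been replaced, do the following.
\begin{itemize}
\item If $w\in S$, choose an unmarked $z\in N(Q-w)\cap Z$. Replace $Q$ by $Q-w+z$, and mark $z$.
\item Otherwise $w$ has level $i+2$ for some $i\ge0$, and $Q$ has a vertex $u$ satisfying~\eqref{eq:add}. Choose a scattered edge $xy$ in $N(Q-u)\cap(U_i\cup S)$ that avoids all cells containing a marked vertex. Replace $Q$ by an $r$-subset of the $(r+1)$-clique $Q-u+x+y$ that does not contain $w$, and mark $x$ and $y$.
\end{itemize}
Each marked vertex is treated at most once. It causes at most two new vertices to be marked, and these have lower level. So at most $r(2^{k+1}-1)<M$ vertices are ever marked. Hence the process stops, and the required choices are always possible, by the definition of $S$ and by Fact~\ref{fact:edge}.

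The marked vertices form a scattered set throughout. So at the end, the tile of each marked vertex, if it had one, has been replaced by a clique that omits it. A marked vertex can therefore lie only in the clique that was created when it was marked. An unmarked vertex can lie only in its original tile or in the replacement of that tile. The final cliques are thus pairwise disjoint, and there is one more of them than in the tiling we started with. This contradicts maximality.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

We use Chernoff's inequality in the following form~\cite[Theorem~2.1]{JLR}: a binomial random variable with mean $\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:almost} with $F=\emptyset$, some tiling of $G$ leaves at most $C$ vertices uncovered. By Lemma~\ref{lem:near}, with $U$ the uncovered set, every vertex of $G$ is near at least $\mu n/4$ of its tiles. Keep each tile independently with probability $(\ln n)^2/n$. By Markov's inequality, with probability at least $3/4$ we keep at most $(\ln n)^2$ tiles. By Chernoff's inequality, a given vertex is near fewer than $C$ kept tiles with probability at most $e^{-\mu(\ln n)^2/32}=o(1/n)$. So there is a tiling $\mathcal R$ with at most $(\ln n)^2$ tiles such that every vertex of $G$ is near at least $C$ of them.

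Let $W$ be the set covered by $\mathcal R$. Using Lemma~\ref{lem:absorber} repeatedly, choose an absorber $A_S$ of size $O(1)$ for every $r$-set $S\subseteq W$, so that the absorbers are disjoint from $W$ and from each other. This is possible because $F=W\cup\bigcup_SA_S$ has only $O((\ln n)^{2r})\le\sqrt n$ vertices. By Lemma~\ref{lem:almost}, we can tile $G-F$ apart from a set $Z$ with $|Z|\le C$. Since $r$ divides $n$ and $|F|$, it divides $|Z|$.

Greedily assign distinct tiles $Q_z\in\mathcal R$ to the vertices $z\in Z$ so that $z$ is near $Q_z$. Replace each $Q_z$ by a clique $Q_z-u_z+z$ with $u_z\in Q_z$. Outside the absorbers, the only vertices now uncovered are the $|Z|$ vertices $u_z\in W$. Split them into $r$-sets. For each of these sets $S$, use the factor of $G[A_S\cup S]$, and for every other $r$-set $S\subseteq W$, use the factor of $G[A_S]$. This completes a $K_r$-factor of $G$.
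\end{proof}

\section{Final Remarks}

Apart from its effect on constants, the assumption $r\ge4$ is used only to find the crossing triangle in Lemma~\ref{lem:cross}, where we need $\delta(G)\ge(1/2+\mu)n$. Some condition of this kind is necessary, as a union of two disjoint cliques shows.

Tilings with a bounded leftover have been studied in Ramsey--Tur\'an theory before, for example by Han, Morris, Wang and Yang~\cite{HMWY}, who obtain them by absorption. Here the bounded leftover comes first, and this is why the absorption needs no template.

The quadratic dependence of $\gamma$ on $\mu$ arises at a single point, the inequality $\mu|Y|/8\ge m$ in Claim~\ref{claim:clique}. All other steps work with $\gamma$ linear in $\mu$. This suggests the following question.

\begin{question}
For each $r\ge4$, is there a constant $c_r>0$ such that Theorem~\ref{thm:main} holds with $\gamma=c_r\mu$?
\end{question}

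\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh. Triangle factors of graphs without large independent sets and of weighted graphs. \emph{Random Structures Algorithms} 49 (2016), 669--693.

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus. Edge-decompositions of graphs with high minimum degree. \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s. On a Ramsey--Tur\'an type problem. \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{CHWY} M.~Chen, J.~Han, G.~Wang and D.~Yang. $H$-factors in graphs with small independence number. \emph{J. Combin. Theory Ser. B} 169 (2024); arXiv:2207.03058.

\bibitem{CH} K.~Corr\'adi and A.~Hajnal. On the maximal number of independent circuits in a graph. \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

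\bibitem{ES} P.~Erd\H{o}s and V.~T. S\'os. Some remarks on Ramsey's and Tur\'an's theorem. In \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 395--404.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{Han} J.~Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.

\bibitem{HMWY} J.~Han, P.~Morris, G.~Wang and D.~Yang. A Ramsey--Tur\'an theory for tilings in graphs. \emph{Random Structures Algorithms} 64 (2024), 94--124.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KK} H.~A. Kierstead and A.~V. Kostochka. A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring. \emph{Combin. Probab. Comput.} 17 (2008), 265--270.

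\bibitem{KS} C.~Knierim and P.~Su. $K_r$-factors in graphs with low independence number. \emph{J. Combin. Theory Ser. B} 148 (2021), 60--83; arXiv:1912.00230.

\bibitem{LM} A.~Lo and K.~Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{Mon} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{NP} R.~Nenadov and Y.~Pehova. On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem. \emph{SIAM J. Discrete Math.} 34 (2020), 1001--1010.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
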